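# The maximal resistance of diffusive Andreev interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to all orders in the pairing interaction, how much superconductivity can raise the resistance of a diffusive conductor. For any geometry, phases and temperature, the increase is limited by a universal factor close to 1.47. Any repulsion, however weak, comes arbitrarily near this factor in a suitable geometry.

---

Can a superconductor turn a diffusive metal into a poor conductor? One might think so, since it removes single-particle states at the Fermi level, and the resistance of a tunnel junction does grow by orders of magnitude. A diffusive metal with clean contacts behaves differently. If its electrons do not interact, its zero-temperature resistance is exactly the normal one, $R_N$ [1–3]. At finite temperature the resistance of a wire even drops, by about ten percent [4–6].

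Nazarov and Stoof [4] found a mechanism that survives at zero temperature. The interaction induces a pair potential in the metal, which changes the resistance by a phase-dependent amount. To first order in the coupling constant $g$ they obtained $\delta R/R=g\,c(\Phi)$. They computed $c(0)=0.14$ for one layout and estimated the effect in silver at a fraction of a percent. Details appeared in Ref. [5].

Skvortsov, Larkin and Feigel'man [7] went beyond first order for a film surrounding a small superconducting island. There the correction grows as the logarithm of the film size. They summed the leading logarithms and found that repulsion can add a resistance comparable to that of the film. To our knowledge this is the strongest result on the effect. It leaves open how large the resistance can be in other geometries, and whether it is bounded at all.

Here we answer both questions within the quasiclassical theory used in Ref. [4]. Let $w(\chi)$ be the increasing solution of

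$$
w'^2+w^2=\sin^2\chi,\qquad w(0)=0, \tag{1}
$$

and let $d=w(\pi/2)\approx0.825$. Our first result is that the two-probe resistance obeys

$$
R\le R_N/d^2\approx1.47\,R_N \tag{2}
$$

*for every shape of the conductor, every distribution of resistivity and pair potential, all superconducting phases and all temperatures.* Our second result is that this constant is optimal. At zero temperature, with the pair potential determined self-consistently,

$$
\sup_{\text{geometries}}R/R_N=1/d^2\qquad\text{for every repulsive coupling}. \tag{3}
$$

The largest possible effect is thus independent of the strength of the repulsion. The same number is approached by the ratio $R(\Phi=0)/R(\Phi=\pi)$ of an interferometer.

We use the stationary Keldysh–Usadel equation [8], with $\hbar=k_B=1$:

$$
\nabla\cdot(\sigma\check G\nabla\check G)=\frac{\sigma}{D}[\hat H,\check G],\qquad
\check G^2=1,\qquad
\hat H=\begin{pmatrix}-i\epsilon&\Delta\\ \Delta^*&i\epsilon\end{pmatrix}. \tag{4}
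$$

The conductivity $\sigma$, diffusivity $D$ and pair potential $\Delta$ may depend on position. We write $\hat G$ for the retarded function, so that $\hat G^A=-\tau_z\hat G^\dagger\tau_z$. At contacts, $\check G$ takes its reservoir value, and at insulating surfaces its normal derivative vanishes. The superconducting reservoirs have gap $\Delta_S$ and are at zero voltage. The normal ones are at small voltages $V_i$.

The resistance $R_N$ is given by Ohm's law, with all reservoirs treated as ideal electrodes. As in the calculation of Ref. [4], there are no tunnel barriers, and we disregard inelastic scattering and corrections of relative order $e^2R_N$.

If all superconductors have phase zero, then at imaginary energy $\epsilon=i\omega$ we have $\hat G=\tau_z\cos\theta+\tau_x\sin\theta$ with $|\theta|\le\pi/2$. At zero temperature,

$$
\nabla\cdot(\sigma\nabla\theta)=\frac{2\sigma}{D}(\omega\sin\theta-\Delta\cos\theta),\qquad
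\Delta=-\lambda\int_0^{\omega_c}\sin\theta\,d\omega. \tag{5}
$$

Here $\lambda=-g$ is positive for repulsion, and $\omega_c$ is the cutoff of the interaction. The boundary values are $\theta=0$ in a normal reservoir and $\theta=\vartheta(\omega)=\arctan(\Delta_S/\omega)$ in a superconductor. The zero-temperature resistance follows from the equation for the distribution function at zero energy [4],

$$
\nabla\cdot(\sigma\nabla f)=\frac{2\sigma}{D}\,\Delta\sin\theta\;f, \tag{6}
$$

with $f=V_i$ in the normal reservoirs and $f=0$ in the superconductors.

A rough estimate shows why a weak repulsion can have a large effect. The proofs below do not depend on it. Take a well-conducting cavity, joined to a superconductor and to a normal reservoir by short wires of conductances $G_1$ and $G_2$. Let $m$ be the integral of $2\sigma/D$ over the cavity, which is proportional to its volume, and put $q=-m\Delta$. At zero energy,

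$$
G_1\Big(\frac\pi2-\theta\Big)-G_2\theta=q\cos\theta,\qquad
R=\frac1{G_2}+\frac1{G_1-q\sin\theta}.
$$

Above the escape rate $E=(G_1+G_2)/m$, the angle in the cavity is $\theta\simeq(G_1\vartheta-q)/m\omega$. With logarithmic accuracy, self-consistency then gives

$$
\frac q{G_1}\simeq\frac\pi2\,\frac{\lambda^*L}{1+\lambda^*L},\qquad
L=\ln\frac{\Delta_S}{E},\qquad
\lambda^*=\frac{\lambda}{1+\lambda\ln(\omega_c/\Delta_S)}.
$$

This is the cavity counterpart of the logarithm of Ref. [7]: a large volume compensates for a small coupling. For example, $G_1=2G_2$ and $\lambda^*L\approx0.55$ give $\theta=\pi/4$ and $R\approx1.22R_N$.

We now prove the bound (2), for any real energy and any complex $\Delta(\mathbf r)$. The plan is to write the dissipated power in a form from which the pair potential has dropped out.

Introduce the Hermitian matrix $\hat K=\hat G^K\tau_z/2$. Since $\tau_z\hat H\tau_z=-\hat H^\dagger$, the Keldysh components of (4) are

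$$
\nabla\cdot\big[\sigma(\hat G\nabla\hat K-\hat K\nabla\hat G^\dagger)\big]
=\frac\sigma D(\hat H\hat K+\hat K\hat H^\dagger),\qquad
\hat G\hat K=\hat K\hat G^\dagger. \tag{7}
$$

We pass to Riccati amplitudes and the associated distribution functions [9]:

$$
\hat G=M\tau_zM^{-1},\qquad \hat K=MXM^\dagger,\qquad
M=\frac1{\sqrt{1+ab}}\begin{pmatrix}1&-a\\ b&1\end{pmatrix}.
$$

The second relation in (7) says that $X=\mathrm{diag}(x_+,x_-)$. The matrix $A=M^{-1}\nabla M$ is traceless, and its off-diagonal part $A_o$ has entries

$$
A_{12}=-\frac{\nabla a}{1+ab},\qquad A_{21}=\frac{\nabla b}{1+ab}.
$$

With $\mathbf B=2\,\mathrm{Re}\,A_{11}$, the square bracket in (7) equals $MYM^\dagger$, where

$$
Y=\sigma\tau_z\big(\nabla X+\mathbf B\tau_zX+A_oX-XA_o^\dagger\big).
$$

Its divergence is $M(\nabla\cdot Y+A\cdot Y+Y\cdot A^\dagger)M^\dagger$. In this basis the diagonal entries of (7) become

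$$
(\nabla\pm\mathbf B)\cdot\sigma(\nabla\pm\mathbf B)x_\pm+c_\pm x_\mp=Ux_\pm, \tag{8}
$$

with $c_+=2\sigma|A_{12}|^2$, $c_-=2\sigma|A_{21}|^2$ and

$$
U=2\sigma\,\mathrm{Re}(A_{12}\cdot A_{21})+\frac{2\sigma}{D}\,\mathrm{Re}\,(M^{-1}\hat HM)_{11}.
$$

The energy and the pair potential appear explicitly only in $U$. It is the same for both components because $\hat H$ is traceless.

One solution of (7) is known. It is the spectral matrix $\hat K_0=(\hat G\tau_z+\tau_z\hat G^\dagger)/2$, which corresponds to $\hat G^K=\hat G-\hat G^A$. Its components $x_\pm$ are

$$
\nu_+=\frac{1-|a|^2}{|1+ab|},\qquad \nu_-=\frac{1-|b|^2}{|1+ab|}.
$$

The spectral matrix of a retarded function is nonnegative. Hence $\nu_\pm\ge0$. Also $\mathrm{Re}\,\hat G_{11}\ge0$, so the parametrization is nowhere singular.

We keep a small positive imaginary part of the energy in the reservoirs and remove it at the end. None of our estimates depends on it. Then $\nu_\pm>0$ at all contacts. Since $c_\pm\nu_\mp\ge0$, the strong maximum principle applied to (8) gives $\nu_\pm>0$ everywhere.

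The departure from equilibrium, $\hat K-\hat K_0\tanh(\epsilon/2T)$, also solves (7). We write its components as $x_\pm=\nu_\pm p_\pm$. Multiplying (8) by $\nu_\mp$ and using the same equation for $\nu_\pm$ eliminates $U$:

$$
\nabla\cdot(\sigma\rho\nabla p_\pm)\pm\mathbf J\cdot\nabla p_\pm=\gamma_\pm(p_\pm-p_\mp). \tag{9}
$$

Here

$$
\rho=\nu_+\nu_-,\qquad \gamma_\pm=c_\pm\nu_\mp^2,\qquad
\mathbf J=\sigma(\nu_-\nabla\nu_+-\nu_+\nabla\nu_-+2\rho\mathbf B).
$$

Subtracting the two equations for $\nu_\pm$, each multiplied by $\nu_\mp$, shows that $\nabla\cdot\mathbf J=\gamma_--\gamma_+$. We multiply (9) by $p_\pm$, add the two equations, and set $p_\pm=l\pm h$. The result is

$$
\nabla\cdot\big[\sigma\rho(l\nabla l+h\nabla h)+\mathbf J\,lh\big]
=\sigma\rho\big(|\nabla l|^2+|\nabla h|^2\big)+(\gamma_++\gamma_-)h^2. \tag{10}
$$

At a normal contact $a=b=0$, so $\nu_\pm=1$ and $\nabla\nu_\pm=\mathbf B=0$. There $l$ and $h$ are the usual energy and charge modes of the distribution function, and the spectral electric current is proportional to $\mathrm{Tr}\,Y=2\sigma\nabla h$.

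In linear response we factor out the derivative of the Fermi function. The boundary values are then $l=0$, $h=V_i$ at normal contacts, and $l=h=0$ at superconducting ones. Integration of (10) gives the dissipated power,

$$
\sum_iV_iI_i=\int\frac{P(\epsilon)\,d\epsilon}{4T\cosh^2(\epsilon/2T)},
$$

$$
P(\epsilon)=\int\Big[\sigma\rho\big(|\nabla l|^2+|\nabla h|^2\big)+(\gamma_++\gamma_-)h^2\Big]d\mathbf r. \tag{11}
$$

A change of $\Delta$ caused by the bias does not affect this conclusion, since $\hat K_0$ solves (7) for any stationary $\Delta$.

Superconductivity can make $\rho$ small and so hinder diffusion. However, $\rho$ cannot vary in space without producing the conversion rates $\gamma_\pm$. To see this, note that

$$
1-\rho=|\zeta|^2,\qquad \zeta=\frac{a+b^*}{1+ab}.
$$

We may therefore write $\rho=\sin^2\chi$ and $|\zeta|=\cos\chi$, with $0<\chi\le\pi/2$. At fixed $b$ we have $\partial\zeta/\partial a=(1-|b|^2)/(1+ab)^2$, and $|\zeta|$ is symmetric in $a$ and $b$. Consequently,

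$$
|\nabla\cos\chi|\le\frac{\nu_-|\nabla a|+\nu_+|\nabla b|}{|1+ab|}.
$$

Squaring and using $(x+y)^2\le2x^2+2y^2$, we find

$$
\sigma\sin^2\chi\,|\nabla\chi|^2\le\gamma_++\gamma_-. \tag{12}
$$

Equations (11), (12) and (1), together with the Cauchy–Schwarz inequality, now give

$$
P(\epsilon)\ge\int\sigma\sin^2\chi\,\big(|\nabla h|^2+h^2|\nabla\chi|^2\big)\,d\mathbf r
\ge\int\sigma\,\big|\nabla[h\,w(\chi)]\big|^2d\mathbf r. \tag{13}
$$

The function $hw(\chi)$ equals $d\cdot V_i$ at the normal contacts and vanishes at the superconductors. By Dirichlet's principle, the last integral is at least $d^2P_N$, where $P_N$ is the Ohmic power at the same voltages. The thermal weight integrates to one, so

$$
\sum_iV_iI_i\ge d^2P_N. \tag{14}
$$

For one normal reservoir this is (2). It also gives (2) for a current passed between two normal reservoirs while the superconductors draw no net current. Indeed, the left side is then $(V_1-V_2)^2/R$, and $P_N\ge(V_1-V_2)^2/R_N$. An orbital magnetic field does not alter the proof: the gradients of $a$ and $b$ become covariant, while $\rho$ is gauge invariant.

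We still have to construct the solution of (1). Let $\beta(\chi)$ be the solution of

$$
\beta'=1-\tan\beta\,\cot\chi
$$

that is regular at the origin, where $\beta=\chi/2+O(\chi^3)$. The slope is $1$ on the line $\beta=0$ and $0$ on the line $\beta=\chi$. Hence $0<\beta<\chi$, and both $\beta$ and $\chi-\beta$ increase up to $\chi=\pi/2$. The function

$$
w=\sin\chi\,\sin\beta\qquad\text{has}\qquad w'=\sin\chi\,\cos\beta,
$$

and so it solves (1), with $0<d<1$.

In the variable $t=1-\cos\chi$, Eq. (1) reads $\dot w=[1-w^2/(t(2-t))]^{1/2}$. Its solution is

$$
w=t-\frac{t^2}{8}-\frac{t^3}{32}-\frac{11t^4}{1024}-\frac{11t^5}{2560}-\dots
$$

Continuing the series and summing it at $t=1$ gives the quoted value $d\approx0.825$.

A strict enclosure follows from the polynomials $w_k=t-t^2/8-t^3/32-kt^4$. The residual $t(2-t)(1-\dot w_k^2)-w_k^2$ equals

$$
2^{-14}t^4(3328-3488t+224t^2-24t^3+135t^4)\qquad\text{for }k=3/128,
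$$

$$
-2^{-20}t^5(90112-11008t-3872t^2-1815t^3)\qquad\text{for }k=11/1024.
$$

On $0<t\le1$ the first is positive and the second is negative. Since $\dot w$ is a decreasing function of $w$, the two polynomials bound $w$ from below and from above. Thus $105/128\le d\le853/1024$, and $1.44<1/d^2<1.49$.

We turn to the proof of (3). We first find profiles of $\theta$ that nearly saturate (13), and then show that any repulsion can produce them.

Consider a chain of $n$ cavities, in the sense of circuit theory [3]. Site $0$ is a superconductor and site $n+1$ is a normal reservoir. Sites $j-1$ and $j$ are joined by a diffusive wire of conductance $G_j$ and negligible volume. Cavity $j$ has negligible resistance, volume parameter $m_j$, and $q_j=-m_j\Delta_j$. Along each wire $\theta$ is linear in the accumulated resistance $r$, and Eqs. (5) become

$$
G_j(\theta_{j-1}-\theta_j)-G_{j+1}(\theta_j-\theta_{j+1})=z_j\sin\theta_j+q_j\cos\theta_j,\qquad z_j=\omega m_j, \tag{15}
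$$

$$
q_j=\lambda m_j\int_0^{\omega_c}\sin\theta_j\,d\omega. \tag{16}
$$

The boundary values are $\theta_0=\vartheta(\omega)$ and $\theta_{n+1}=0$. We call a profile $\pi/2=\theta_0^*>\theta_1^*>\dots>\theta_{n+1}^*=0$ *convex* if it satisfies (15) at $\omega=0$ with all $q_j>0$.

For such a profile, Eq. (6) identifies $1/R$ with the stationary value of

$$
\int_0^{R_N}(\partial_rf)^2dr-\sum_jq_jf_j^2\sin\theta_j^*,\qquad f(0)=0,\quad f(R_N)=1.
$$

Put $\chi=\pi/2-\theta^*$ and $f=h\sin\chi$, and integrate by parts. The jumps of $\partial_r\chi$ cancel the sum, by (15). What remains is a positive form, so the stationary value is a minimum:

$$
\frac1R=\min_{h(R_N)=1}\int_0^{R_N}\sin^2\chi\,\big[(\partial_rh)^2+h^2(\partial_r\chi)^2\big]dr. \tag{17}
$$

As a trial function we take

$$
h(\chi)=\exp\Big(-\int_\chi^{\pi/2}\tan\beta\,d\chi'\Big),
$$

and we define $W(\chi)=h(\chi)w(\chi)$. Then $W(0)=0$, $W(\pi/2)=d$, and

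$$
W'=\frac{h\sin\chi}{\cos\beta},\qquad \sin^2\chi\,(h'^2+h^2)=W'^2.
$$

The factors $h$, $\sin\chi$ and $1/\cos\beta$ all increase, so $W'$ is strictly increasing. With $\delta=\pi/(2n+2)$, we choose

$$
\chi_j=j\delta,\qquad \frac1{G_j}=\frac{R_N}{d}\big[W(\chi_j)-W(\chi_{j-1})\big].
$$

These resistances add up to $R_N$. The conductances decrease along the chain, so $q_j=\delta\,(G_j-G_{j+1})/\sin\chi_j>0$ and the profile is convex.

Wire $j$ contributes to the integral in (17) the amount

$$
G_j\,\delta\int_{\chi_{j-1}}^{\chi_j}W'^2d\chi\le\frac{d}{R_N}\,\delta\,W'(\chi_j).
$$

The Riemann sum $\delta\sum_jW'(\chi_j)$ is at most $d+\delta\,W'(\pi/2)$. Therefore

$$
\frac{R_N}{R}\le d^2+\frac{\pi d}{2(n+1)\sqrt{1-d^2}}. \tag{18}
$$

It remains to establish the following statement. *Fix $\lambda>0$, $\omega_c$, $\Delta_S$, the wires, and any convex profile. Then there are finite positive volumes $m_j$ for which this profile is exactly the zero-energy solution of the self-consistent equations (15) and (16).* We prove it by holding the numbers $q_j$ at their required values and treating the volumes as the unknowns.

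For given $z_j\ge0$ and $0\le\vartheta\le\pi/2$, Eqs. (15) are the conditions $\partial_jF\equiv\partial F/\partial\theta_j=0$ for

$$
F=\frac12\sum_{j=1}^{n+1}G_j(\theta_{j-1}-\theta_j)^2+\sum_{j=1}^n(q_j\sin\theta_j-z_j\cos\theta_j).
$$

The minimum of $F$ on the cube $|\theta_j|\le\pi/2$ lies in its interior. Indeed, $\partial_jF>0$ at the last site with $\theta_j=\pi/2$, and $\partial_jF<0$ at the last site with $\theta_j=-\pi/2$.

Moreover, $F$ is strictly convex in the variables $s_j=\sin\theta_j$. The cavity terms are evidently convex. For a wire with end angles $\theta$ and $\theta'$, put $\alpha=\theta-\theta'$. The second variation of $\alpha^2/2$, expressed through $\delta s/\cos\theta$ and $\delta s'/\cos\theta'$, has the matrix

$$
\begin{pmatrix}1+\alpha\tan\theta&-1\\-1&1-\alpha\tan\theta'\end{pmatrix}.
$$

Its trace is positive, and its determinant is

$$
\alpha(\tan\theta-\tan\theta')-\alpha^2\tan\theta\tan\theta'.
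$$

For $\alpha\ne0$ this is positive. That is obvious if $\theta\theta'\le0$, and otherwise it follows from $|\cot\theta'-\cot\theta|>|\alpha|$. For $\alpha=0$ the form vanishes only when the two variations are equal. Since $\theta_{n+1}$ is fixed, the total second variation is positive definite. Hence (15) has exactly one solution in the cube, and it depends continuously on $z$ and $\vartheta$.

We also need a comparison rule: if an interior point $\underline\theta$ satisfies $\partial_iF(\underline\theta)\le0$ for all $i$, then the solution obeys $\theta_i\ge\underline\theta_i$. To prove it, minimize $F$ over $\underline\theta_i\le\theta_i\le\pi/2$. The upper faces are excluded as before. If the minimizer has $\theta_i=\underline\theta_i$, then $\partial_iF\le0$ there, because raising the neighbors only lowers $\partial_iF$. Minimality requires $\partial_iF\ge0$. All derivatives thus vanish, and the constrained minimizer is the solution.

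We use this rule to show that a large cavity keeps a positive pair amplitude at low frequency, whatever the volumes of the cavities behind it. Fix $j$ and pin $\theta_j=0$, which cuts the chain in two. Let $\theta^L$ solve (15) at the sites $i<j$. Let $\theta^R$ solve it at the sites $i>j$, with their $z_i$ set to zero. Because $q_i>0$, the profile $\theta^R$ is a convex function of $r$ that vanishes at both ends. Hence $\theta^R_i\le0$.

Suppose first that $z=0$ and $\vartheta=\pi/2$. At the point $(\theta^L,0,\theta^R)$, all derivatives of $F$ vanish except the $j$th. The true minimum has $\theta_j^*>0$, so convexity forces $\partial_jF=-2\kappa_j$ with some $\kappa_j>0$. By continuity there is an $\eta_j>0$ such that $\partial_jF\le-\kappa_j$ at the pinned point whenever

$$
z_i\le\eta_j\quad(i<j),\qquad \vartheta\ge\pi/2-\eta_j. \tag{19}
$$

Now allow arbitrary $z_i\ge0$ for $i\ge j$, and raise $\theta_j$ from zero to $\kappa_j/(G_j+G_{j+1}+z_j)$. This value is below $\pi/2$, since $2\kappa_j<\pi G_j/2$. The derivative $\partial_jF$ grows by at most $\kappa_j$. The other derivatives do not grow, because $z_i\sin\theta_i^R\le0$ and a neighbor has only been raised. The comparison rule applies, and under condition (19),

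$$
\theta_j\ge\frac{\kappa_j}{G_j+G_{j+1}+z_j}. \tag{20}
$$

At all frequencies, Eq. (15) also gives the crude bound

$$
z_j\sin\theta_j\ge-C_j,\qquad C_j=\pi(G_j+G_{j+1})+q_j. \tag{21}
$$

Self-consistency means that the continuous functions

$$
\Psi_j(m_1,\dots,m_n)=\lambda m_j\int_0^{\omega_c}\sin\theta_j\,d\omega-q_j
$$

vanish simultaneously. Clearly $\Psi_j<0$ when $m_j=0$.

We choose upper limits $\bar m_1,\bar m_2,\dots$ in turn. Given $\bar m_1,\dots,\bar m_{j-1}$, take $0<\omega_j<\omega_c$ so small that (19) holds for all $\omega\le\omega_j$ and all $m_i\le\bar m_i$ with $i<j$. We use (20) and $\sin\theta\ge2\theta/\pi$ below $\omega_j$, and (21) above it. This yields

$$
\Psi_j\ge\frac{2\lambda\kappa_j}{\pi}\ln\Big(1+\frac{\omega_jm_j}{G_j+G_{j+1}}\Big)-\lambda C_j\ln\frac{\omega_c}{\omega_j}-q_j. \tag{22}
$$

The right side does not involve $m_{j+1},\dots,m_n$. It is positive at $m_j=\bar m_j$ if we take $\bar m_j$ large enough.

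On the box $0\le m_j\le\bar m_j$, each $\Psi_j$ is therefore negative on the face $m_j=0$ and positive on the opposite face. The Poincaré–Miranda theorem [10] states that continuous functions with this property have a common zero in the box. At this zero all $m_j$ are positive and (16) holds, which proves the statement.

The chain so constructed has no other self-consistent state. Suppose that $q$ and $\tilde q$ both solve (15) and (16) for the same volumes. Each set of angles minimizes its own $F$, and adding the two resulting inequalities gives

$$
\sum_j(q_j-\tilde q_j)(\sin\theta_j-\sin\tilde\theta_j)\le0
$$

at every frequency. Integration over $\omega$ turns this into $\sum_j(q_j-\tilde q_j)^2/(\lambda m_j)\le0$, so $q=\tilde q$. The Hessian of $F$ is nondegenerate at $\omega=0$. The solution is thus analytic near zero energy, and (17) is indeed the limit of the conductance as $T\to0$.

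Taking $n\to\infty$ in (18) and using (2), we obtain (3). Every ratio strictly between $1$ and $1/d^2$ also occurs, since a convex profile can be deformed continuously into the straight one through convex profiles.

The idealization of lumped cavities is harmless. In the coordinate $r$, a wire of varying cross-section and resistivity is specified by its distribution of $m$. Let smooth distributions concentrate at the sites of the chain. By (5), the slopes of $\theta$ and $\Delta$ remain uniformly bounded. Every subsequence of solutions then has a limit point, which solves (15) and (16) and is therefore the solution found above. The resistance, given by the nondegenerate linear problem (6), converges as well.

To make an interferometer, we split the first wire into two equal arms ending on superconductors with phases $\pm\Phi/2$. At $\Phi=0$ nothing changes. At $\Phi=\pi$ the two arms cancel, so that $\hat G=\tau_z$ and $\Delta=0$ in all cavities, and $R=R_N$ at zero temperature. The whole excess resistance is switched by the phase.

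Let us summarize what has been shown.

The interaction-induced increase of resistance has an exact ceiling, $\delta R/R_N=1/d^2-1\approx47\%$. The ceiling holds for any diffusive structure at any temperature. A larger two-probe increase must involve something outside the model, such as a tunnel barrier. Four-probe resistances, which can change through a redistribution of the current [6], are not restricted by (14).

Every repulsive metal can approach the ceiling, with the full effect appearing as a zero-temperature phase oscillation. The first-order law $\delta R/R=g\,c(\Phi)$ applies to a fixed structure as $g\to0$, but the supremum over structures does not decrease with $|g|$.

A weak coupling is paid for in size and temperature. The single-cavity estimate indicates that the required volumes grow exponentially with $1/\lambda$, and the temperature must lie below the smallest escape rate. The ceiling itself will therefore be hard to reach in practice. The same estimate suggests that one cavity with $\lambda^*\approx0.1$ and $\Delta_S/E$ of a few hundred already gives an oscillation of about twenty percent.

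---

[1] S. N. Artemenko, A. F. Volkov, and A. V. Zaitsev, Solid State Commun. **30**, 771 (1979).

[2] C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992).

[3] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 1420 (1994).

[4] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996); arXiv:cond-mat/9508086.

[5] T. H. Stoof and Yu. V. Nazarov, Phys. Rev. B **53**, 14496 (1996).

[6] A. A. Golubov, F. K. Wilhelm, and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997).

[7] M. A. Skvortsov, A. I. Larkin, and M. V. Feigel'man, Phys. Rev. B **63**, 134507 (2001), arXiv:cond-mat/0008463; see also arXiv:cond-mat/0011307.

[8] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **41**, 960 (1975); **46**, 155 (1977); W. Belzig, F. K. Wilhelm, C. Bruder, G. Schön, and A. D. Zaikin, Superlattices Microstruct. **25**, 1251 (1999).

[9] M. Eschrig, Phys. Rev. B **61**, 9061 (2000). For the diffusive transport equations in these variables, see M. Eschrig *et al.*, arXiv:cond-mat/0407194.

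[10] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).
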